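\documentclass[11pt]{article}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\gpis}{\textnormal{GPIS}}
\newcommand{\gpise}{\textnormal{GPISE}}
\newcommand{\HS}{\textnormal{$d$-\textsc{Hitting-Set}}}
\newcommand{\DHS}{\textnormal{$d$-\textsc{Decision-Hitting-Set}}}
\newcommand{\yes}{\textnormal{\textsc{Yes}}}
\newcommand{\no}{\textnormal{\textsc{No}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
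\newtheorem{obs}[theo]{Observation}

\title{Hitting set with subset queries, without sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study \textsc{Hitting-Set} in a hidden $d$-uniform hypergraph on $n$ vertices. The hypergraph is accessed through \gpis{} queries, which ask whether some hyperedge has a vertex in each of $d$ given disjoint sets. Bishnu, Ghosh, Kolay, Mishra and Saurabh proved that $\tOh_d(k^d\log n)$ queries suffice to find a minimum hitting set of size at most $k$, and that $\tOh_d(\min\{k^d\log n,k^{2d^2}\})$ queries suffice to decide whether one exists. Their proof analyzes how sunflowers survive random sampling.

We give a short, self-contained proof in which that analysis is replaced by a one-paragraph induction on $d$. The bounds also improve. The search problem takes $\Oh_d(k^d\log n)$ queries deterministically, and the decision problem takes $\Oh_d(k^d\log k)$ queries with high probability, which confirms a conjecture of Bishnu et al. We also prove their $\Omega\big(\binom{k+d}{d}\big)$ lower bound without communication complexity.
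\end{abstract}

\section{Introduction}\label{sec:intro}

A query algorithm for a hypergraph problem is given the vertices, and learns about the hyperedges only by asking an oracle. Its cost is the number of questions it asks; all other computation is free. For \textsc{Hitting-Set}, one hopes that this cost is governed by the size $k$ of the solution rather than by the size of the hypergraph. Bishnu, Ghosh, Kolay, Mishra and Saurabh~\cite{BGKMS} showed that this is so for a natural subset query. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{The query model}

Let $\cH$ be a hypergraph with a known set $U(\cH)$ of $n\ge 2$ vertices and an unknown family $\cF(\cH)$ of hyperedges, each of size exactly $d$. We treat $d$ as a constant. The notation $\Oh_d$ hides factors that depend on $d$, and $\tOh_d$ and $\widetilde{\Theta}_d$ also hide a fixed power of $\log k$. Inside asymptotic notation, $\log x$ stands for $\max\{1,\log_2x\}$.

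\begin{description}
\item[\emph{Generalized $d$-partite independent set oracle} (\gpis)~\cite{BGKMS}.] A query is a tuple $(A_1,\dots,A_d)$ of pairwise disjoint non-empty vertex sets. The answer is \yes{} if some hyperedge has one vertex in each $A_i$, and \no{} otherwise.
\end{description}

For convenience we also allow tuples with an empty part, and answer them \no{} without calling the oracle. The stronger oracle \gpise{}, also from~\cite{BGKMS}, returns an arbitrary witnessing hyperedge with each \yes{}.

\subsection{Problem definition and our results}

A \emph{hitting set} is a set of vertices that meets every hyperedge. We write $\tau(\cH)$ for the smallest size of a hitting set of $\cH$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\HS{}\\
\textbf{Input:} The set $U(\cH)$, a \gpis{} oracle for $\cH$, and an integer $k\ge1$.\\
\textbf{Output:} A minimum hitting set if $\tau(\cH)\le k$, and the report ``$\tau>k$'' otherwise.
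\end{minipage}}
\medskip

\noindent
\DHS{} asks only whether $\tau(\cH)\le k$.

\begin{theo}[Upper bounds]\label{theo:upper}
\leavevmode
\begin{itemize}
\item[(i)] A deterministic algorithm solves \HS{} with $\Oh_d(k^d\log n)$ \gpis{} queries.
\item[(ii)] For every $\delta\in(0,1)$, a randomized algorithm solves \DHS{} with $\Oh_d(k^d\log(k/\delta))$ \gpis{} queries and error probability at most $\delta$.
\end{itemize}
\end{theo}

The main theorem of Bishnu et al.~\cite[Theorem~1.1]{BGKMS} gives the bounds $\tOh_d(k^d\log n)$ and $\tOh_d(\min\{k^d\log n,k^{2d^2}\})$ for these two problems, with error probability $k^{-c}$ for a constant $c$. The first follows from~(i). The second follows from~(ii), which gives $\tOh_d(k^d)$ for $\delta=k^{-c}/3$. We also reprove their lower bound~\cite[Theorem~1.2]{BGKMS}.

\begin{theo}[Lower bound]\label{theo:lower}
Let $n\ge k+d$. An algorithm for \DHS{} with error probability at most $1/3$ makes at least $\frac13\binom{k+d}{d}$ \gpis{} queries in the worst case.
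\end{theo}

Two short additions, which the theorems above do not need, show that the randomized query complexity of \HS{} is $\widetilde{\Theta}_d(k^d+k\log n)$ for $d\ge2$ and $n\ge k+d$ (Corollary~\ref{coro:search} and Proposition~\ref{pre:info}).

\subsection{Related Works}

The \gpis{} oracle extends the bipartite independent set oracle of Beame et al.~\cite{Beame} from graphs to hypergraphs. Parameterized problems were studied under other oracles by Iwama and Yoshida~\cite{IY} and by Terao and Mori~\cite{TM}.

The only earlier proof of the \gpis{} upper bounds that we know is the one in~\cite{BGKMS}, which builds on the sampling scheme of Chitnis et al.~\cite{Chitnis}. It first solves a gap problem, in order to reduce to instances that are promised to have a small hitting set. It then classifies the cores of sunflowers by their number of petals, bounds the relevant cores and hyperedges with the sunflower lemma, and shows that they survive in a random sample. The decision algorithm also uses Bollob\'as's set-pair theorem~\cite{Bollobas}, and the lower bound uses the communication complexity of set disjointness. The proofs below need none of these steps or results.

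The tools we use instead have earlier sources. Algorithm~\ref{algo:main} is the basic loop for implicit hitting set problems; see Chandrasekaran, Karp, Moreno-Centeno and Vempala~\cite{CKMV}. Bounding the rounds of such a loop by the length of a \emph{semi-ladder} is the method of Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST}, who applied it to domination problems and proved a bound similar to Lemma~\ref{lem:ladder}. That lemma is a weak form of the skew set-pair theorem of Frankl~\cite{Frankl} and Kalai~\cite{Kalai}, whose sharp bound $\binom{k+d}{d}$ we do not need. The colorings in Observation~\ref{obs:find} are a standard perfect hash family~\cite{FK,AYZ}, and the lower bound is a sensitivity argument in the style of Nisan~\cite{Nisan}. From~\cite{BGKMS} we keep three ideas: finding a hyperedge by coloring and halving, hashing to $k^{\Oh(d)}$ colors for the decision problem, and the hard instances for Theorem~\ref{theo:lower}.

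Our contribution is to show that this loop can replace the entire sampling argument, that it can be run on the hashed hypergraph, and that its solution there can be lifted back cheaply.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} shows how to test a candidate hitting set. Sections~\ref{sec:search} and~\ref{sec:decision} prove the two parts of Theorem~\ref{theo:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{theo:lower}. Section~\ref{sec:conclusion} discusses the conjectures of~\cite{BGKMS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

We write $[N]=\{1,\dots,N\}$. A \emph{random coloring} with $N$ colors gives each vertex an independent, uniformly distributed color in $[N]$.

\begin{defi}[Semi-ladder, after~\cite{FPST}]
A \emph{$(d,k)$-semi-ladder} of length $t\ge0$ is a sequence of pairs of sets $(F_1,X_1),\dots,(F_t,X_t)$ such that, for every $j$, we have $|F_j|=d$, $|X_j|\le k$, and
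\[
X_j\text{ meets each of }F_1,\dots,F_{j-1}\text{ but is disjoint from }F_j .
\]
\end{defi}

\subsection{Technical preliminary}

\begin{obs}\label{obs:halve}
Suppose that the answer to $(A_1,\dots,A_d)$ is \yes{}. With at most $\lceil\log_2n\rceil$ queries, any chosen part $A_i$ can be shrunk to a single vertex so that the answer remains \yes{}.
\end{obs}

\begin{proof}
Split $A_i$ as evenly as possible, and query with the first half in place of $A_i$. Keep that half if the answer is \yes{}, and the other half if not. Repeat.
\end{proof}

\begin{obs}\label{obs:find}
Given $X\subseteq U(\cH)$, a deterministic procedure with $\Oh_d(\log n)$ \gpis{} queries either finds a hyperedge disjoint from $X$ or correctly reports that there is none.
\end{obs}

\begin{proof}
A random coloring with $d$ colors is injective on a given $d$-set with probability $p=d!/d^d$. Take $r=\lceil(d/p)\ln n\rceil$ independent colorings. The probability that there is a $d$-set on which none of them is injective is at most $n^d(1-p)^r<n^de^{-pr}\le1$. So we can fix in advance, without any query, $r$ colorings such that every $d$-set gets $d$ distinct colors in at least one of them.

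For each of these colorings $\chi$, query $(\chi^{-1}(1)\setminus X,\dots,\chi^{-1}(d)\setminus X)$. Some answer is \yes{} if and only if some hyperedge is disjoint from $X$. In that case, take one \yes{} query and shrink its $d$ parts in turn by Observation~\ref{obs:halve}. The $d$ remaining vertices form such a hyperedge.
\end{proof}

\section{Algorithm for \HS{}}\label{sec:search}

In this section we prove Theorem~\ref{theo:upper}(i). The algorithm solves the problem optimally for the hyperedges it has seen, and then looks for a hyperedge that this solution misses.

\begin{algorithm}[!hbt]
\caption{Algorithm for \HS{}}\label{algo:main}
\KwIn{The set $U(\cH)$, a \gpis{} oracle for $\cH$, and $k$.}
\KwOut{A minimum hitting set of $\cH$, or ``$\tau>k$''.}
$\cG\leftarrow\emptyset$\;
\While{true}{
Compute a minimum hitting set $X$ of $\cG$\;
If $|X|>k$, return ``$\tau>k$''\;
Look for a hyperedge $F$ of $\cH$ disjoint from $X$, using Observation~\ref{obs:find}\;
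If there is none, return $X$; otherwise add $F$ to $\cG$\;
}
\end{algorithm}

The number of rounds is controlled by the following lemma.

\begin{lem}[Proof in Section~\ref{sec:ladder}]\label{lem:ladder}
Every $(d,k)$-semi-ladder has length at most $(k+1)^d$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:upper}(i)]
Since $\cG\subseteq\cF(\cH)$, we always have $|X|\le\tau(\cH)$. Hence the report ``$\tau>k$'' is correct whenever it is made. A returned set $X$ meets every hyperedge, so it is a minimum hitting set.

Every round except the last adds a hyperedge. Let $F_j$ be the hyperedge added in round $j$, and let $X_j$ be the set $X$ of that round. Then $|X_j|\le k$, and $X_j$ meets $F_1,\dots,F_{j-1}$ but not $F_j$. These pairs form a $(d,k)$-semi-ladder, so there are at most $(k+1)^d+1$ rounds by Lemma~\ref{lem:ladder}. Each round makes $\Oh_d(\log n)$ queries.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ladder}}\label{sec:ladder}

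\begin{proof}
Let $(F_1,X_1),\dots,(F_t,X_t)$ be a $(d,k)$-semi-ladder with $t\ge1$. We use induction on $d$. If $d=0$ then $t=1$, because no set meets $F_1=\emptyset$. Let $d\ge1$, fix an element $x$, and consider the indices $i$ with $x\in F_i$. For all these indices $x\notin X_i$, so deleting $x$ from the sets $F_i$ destroys no intersection with these sets $X_i$. The pairs $(F_i\setminus\{x\},X_i)$ therefore form a $(d-1,k)$-semi-ladder. By induction, every element lies in at most $(k+1)^{d-1}$ of the sets $F_i$. Since $X_t$ meets each of $F_1,\dots,F_{t-1}$,
\[
t\le 1+k(k+1)^{d-1}\le(k+1)^d .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:gpise}
The same loop gives the \gpise{} form of the result~\cite[Theorem~3.1]{BGKMS}, with no logarithmic factor. Let $m=(k+1)^d$, $p=d!/d^d$ and $T=\lceil 8m/p\rceil=\Oh_d(k^d)$. In each round, make one \gpise{} query on the color classes of a fresh random $d$-coloring of $U(\cH)\setminus X$. If a hyperedge is returned, add it to $\cG$, recompute $X$, and stop with ``$\tau>k$'' if $|X|>k$. After $T$ rounds, return $X$.

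The output can be wrong only if $X$ missed some hyperedge in all $T$ rounds. Conditioned on the past, each such round adds a hyperedge with probability at least $p$, and at most $m$ hyperedges are ever added. By the Chernoff bound, the error probability is at most $\Pr[\mathrm{Bin}(T,p)\le m]\le e^{-pT/8}\le e^{-m}$.
\end{rem}

\section{Algorithm for \DHS{}}\label{sec:decision}

To remove the dependence on $n$, we merge vertices at random and run Algorithm~\ref{algo:main} on the result.

\begin{proof}[Proof of Theorem~\ref{theo:upper}(ii)]
Let $w=d(k+1)^d$ and $N=\lceil w^2/\delta\rceil$, and choose a random coloring $h:U(\cH)\to[N]$. Define a $d$-uniform hypergraph $\cH_h$ on the vertex set $[N]$ by
\[
\cF(\cH_h)=\{h(F): F\in\cF(\cH),\ |h(F)|=d\}.
\]
A query $(B_1,\dots,B_d)$ to $\cH_h$ has the same answer as the query $(h^{-1}(B_1),\dots,h^{-1}(B_d))$ to $\cH$. So we can run Algorithm~\ref{algo:main} on $\cH_h$ with $\Oh_d(k^d\log N)=\Oh_d(k^d\log(k/\delta))$ queries. We accept if and only if $\tau(\cH_h)\le k$.

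The image under $h$ of a hitting set of $\cH$ is a hitting set of $\cH_h$. Thus $\tau(\cH_h)\le\tau(\cH)$, and we always accept when $\tau(\cH)\le k$. The next claim shows that we reject with probability at least $1-\delta$ when $\tau(\cH)>k$.

\begin{cl}\label{cl:lift}
With probability at least $1-\delta$, the following holds. For every hitting set $Y$ of $\cH_h$ with $|Y|\le k$, there is a hitting set $S$ of $\cH$ with $|S|\le|Y|$ and $h(S)\subseteq Y$.
\end{cl}

To prove the claim, fix, independently of $h$, a longest $(d,k)$-semi-ladder $(F_1,X_1),\dots,(F_t,X_t)$ in which every $F_i$ is a hyperedge of $\cH$. By Lemma~\ref{lem:ladder}, the set $W=F_1\cup\dots\cup F_t$ has at most $w$ vertices. So $h$ is injective on $W$ with probability at least $1-w^2/N\ge1-\delta$.

Assume that it is, and put $S=W\cap h^{-1}(Y)$. Then $|S|\le|Y|\le k$ and $h(S)\subseteq Y$. Each $h(F_i)$ is a hyperedge of $\cH_h$ and hence meets $Y$, so each $F_i$ meets $S$. If a hyperedge $F$ of $\cH$ were disjoint from $S$, appending $(F,S)$ would give a longer semi-ladder. Therefore $S$ is a hitting set of $\cH$.
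\end{proof}

Theorem~\ref{theo:upper} is now proved. The claim also lets us recover the hitting set itself, with one binary search per vertex.

\begin{coro}\label{coro:search}
For every $\delta\in(0,1)$, a randomized algorithm solves \HS{} with error probability at most $\delta$ using $\Oh_d(k^d\log(k/\delta))+k\lceil\log_2n\rceil$ \gpis{} queries.
\end{coro}

\begin{proof}
Run Algorithm~\ref{algo:main} on $\cH_h$. If it reports ``$\tau>k$'', the report is also correct for $\cH$. Otherwise it returns a set $Y$ with $|Y|=\tau(\cH_h)\le k$. As $Y$ is a minimum hitting set of the stored family $\cG$, for each $y\in Y$ there is some $E_y\in\cG$ with $E_y\cap Y=\{y\}$. The query formed by the color classes $h^{-1}(z)$, $z\in E_y$, has answer \yes{}. Shrink its part $h^{-1}(y)$ to one vertex $u_y$ by Observation~\ref{obs:halve}. Output $\{u_y:y\in Y\}$.

Suppose that the event of Claim~\ref{cl:lift} holds, and let $S$ be the hitting set it gives for $Y$. Each $u_y$ lies in a hyperedge $F$ of $\cH$ with $h(F)=E_y$, and it is the only vertex of $F$ whose color is in $Y$. Since $S$ meets $F$ and $h(S)\subseteq Y$, we get $u_y\in S$. The vertices $u_y$ are distinct and $|S|\le|Y|$, so the output equals $S$. It is a minimum hitting set because $|Y|\le\tau(\cH)$.
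\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Let $\cK$ be the hypergraph on $[n]$ whose hyperedges are the $M=\binom{k+d}{d}$ subsets of $[k+d]$ of size $d$. Any $k$ vertices miss one of them, so $\tau(\cK)>k$. If one hyperedge $F$ is deleted, then $[k+d]\setminus F$ meets all the others, so $\tau(\cK-F)\le k$.

Run an algorithm that makes at most $q$ queries on $\cK$. For each \yes{} answer, mark one hyperedge that witnesses it, say the lexicographically first. At most $q$ hyperedges are marked, so some fixed hyperedge $F$ is marked with probability at most $q/M$. When $F$ is not marked, the run on $\cK-F$ with the same random bits receives the same answers and gives the same output. The acceptance probabilities on $\cK$ and $\cK-F$ must differ by at least $1/3$, and hence $q/M\ge1/3$.
\end{proof}

The proof also applies to \gpise{}: let the oracle return the lexicographically first witness. For the search problem with \gpis{} queries, counting outputs gives a second bound.

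\begin{pre}\label{pre:info}
Let $n\ge k+d$. An algorithm for \HS{} with error probability at most $1/3$ makes at least $\log_2\binom nk-1$ \gpis{} queries in the worst case. For $d\ge2$, it makes $\Omega_d(k^d+k\log n)$ queries.
\end{pre}

\begin{proof}
For a $k$-set $S\subseteq[n]$, consider the hypergraph of all $d$-sets that meet $S$. If $|X|\le k$ and $s\in S\setminus X$, then $[n]\setminus X$ contains a $d$-set through $s$. So $S$ is the only hitting set of size at most $k$. Once its random bits are fixed, an algorithm with $q$ queries has at most $2^q$ possible outputs. Taking $S$ uniformly at random gives $2^q\ge\frac23\binom nk$, which proves the first statement. The second follows from the first and Theorem~\ref{theo:lower}, since $\binom nk\ge(n/k)^k$ gives $k\log_2n\le\log_2\binom nk+k^2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both upper bounds of Bishnu et al.\ follow from one loop and one counting lemma. The improved bounds also settle the two conjectures at the end of~\cite{BGKMS}. The randomized \gpis{} query complexity of \DHS{} is $\widetilde{\Theta}_d(k^d)$, as they expected. For \HS{} they expected $\widetilde{\Theta}_d(k^d\log n)$, whereas for $d\ge2$ the answer is $\widetilde{\Theta}_d(k^d+k\log n)$. The separation between \gpis{} and \gpise{} that they hoped to deduce still holds, by Remark~\ref{rem:gpise} and Proposition~\ref{pre:info}.

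Our algorithms use more adaptivity than theirs. The theorems of~\cite{BGKMS} do not restrict adaptivity, but their sampling step makes its \gpise{} queries in parallel, and their $\tOh_d(k^{2d^2})$ decision algorithm is non-adaptive. Algorithm~\ref{algo:main} may need order $k^d$ successive rounds, and we do not reprove their sampling lemma. We leave open whether $\Oh_d(k^d)$ \gpis{} queries suffice for \DHS{} with constant error probability.

\end{document}
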